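\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\large\bf A short proof of edge universality for sampling without replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
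\maketitle

\begin{abstract}
Hu, Wang, Zhang and Zhou showed that the largest eigenvalue of a sample covariance matrix with independently permuted rows has asymptotically the same law as in the Gaussian case. Their proof goes through a strong local law and eigenvalue rigidity for the permuted model and for a chain of intermediate models. We give a short proof that needs neither. We replace the rows one at a time and test against a function of the resolvent at a real point above the spectrum. This function vanishes whenever the bounds needed for the replacement fail. The only input from random matrix theory is a classical edge estimate for the Gaussian matrix. The theorem is obtained under its original assumptions, with explicit exponents.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $U=(u_{ik})$ be a deterministic $p\times N$ matrix, each row of which is regarded as a finite population. From the $i$-th row draw an ordered sample $w_i\in\mathbb R^n$ without replacement, independently for $i=1,\dots,p$, and form
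\[
S_n=\frac1n\big(w_i^\top w_j\big)_{1\le i,j\le p}.
\]
We study the largest eigenvalue $\lambda_1(S_n)$ when $p$ and $n$ are large and comparable. The central case is $N=n$, in which each $w_i$ is a uniformly random permutation of its population.

For Gaussian data, the Tracy--Widom (TW) limit of the largest eigenvalue goes back to Johansson \cite{Johansson} and Johnstone \cite{Johnstone}. It was extended to general independent entries and general population covariances in \cite{PY14,BPZ,LS,KY}, among other works. These results do not apply to $S_n$, whose entries are dependent within each row. Two statistical examples lead to this dependence.
\begin{itemize}
\item[(I)] Spearman's rank correlation matrix of independent continuous variables is $S_n$ with every population equal to the standardized list $1,\dots,n$. Bao \cite{Bao} proved its TW limit.
\item[(II)] Parallel analysis \cite{BE} calibrates the top eigenvalues of a data set by permuting each variable separately. Given the data, the permuted matrix is of the form $S_n$, with a different population in each row.
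\end{itemize}

Edge universality for general populations is the main theorem of Hu, Wang, Zhang and Zhou \cite[Theorem 2.3]{HWZZ}. Their proof builds on \cite{Bao} and has four stages. Martingale arguments give large deviation bounds for quadratic forms. These lead to a strong local law and rigidity for $S_n$ and for all the intermediate matrices of a replacement scheme. A Green function comparison then passes to a centered matrix with independent entries. Finally, eigenvalue sticking and universality for independent entries lead to the Gaussian matrix.

Related work on dependent coordinates also rests on a local law for the non-Gaussian model; see \cite{PY12,BX}. Recently Chen and Lyu \cite{CL} proved the TW limit for independent vectors with a common covariance, assuming only that their quadratic forms concentrate. They use the local laws of \cite{FMPW,MM}, Dyson Brownian motion and a Green function comparison. Their class of vectors is much wider than ours, although it does not include vectors with different variances, as the $w_i$ have.

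This paper gives a direct proof of the theorem of \cite{HWZZ}, with two simplifications. First, the bounds on the resolvent that a replacement step requires are built into the test function. The step is then valid for \emph{every} value of the other rows, so nothing has to be known in advance about $S_n$ or the intermediate matrices. Second, one expansion over set partitions gives both the concentration and the moment matching of quadratic forms. We compare $S_n$ directly with a Gaussian matrix, and use no universality theorem and no non-Gaussian local law.

Several ingredients are borrowed. Row-by-row replacement with a third-order expansion is due to Pillai and Yin \cite{PY12,PY14}. Following a real resolvent above the spectrum under rank-one updates is the barrier method of Batson, Spielman and Srivastava \cite{BSS}, applied to sample covariance matrices in \cite{SV,CT}. Tao and Vu \cite{TV} put a cutoff on sums of inverse squared eigenvalue gaps into their test functions, while using separately proved delocalization bounds. Transferring a priori bounds from the Gaussian model by comparison is a theme of Knowles and Yin \cite{KY}. Smoothing a maximum by a sum of exponentials in Lindeberg's method follows Chatterjee \cite{Chatterjee}, and the partition expansion is the usual M\"obius inversion. Our contribution is a set of barrier quantities that is monotone, controls its own increments, and locates $\lambda_1$ below the scale $n^{-2/3}$.

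Section \ref{sec:main} states the theorem and the Gaussian estimate that we quote. Section \ref{sec:app} derives the TW limit and treats $n\le N$. The theorem is proved in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} discusses the scope of the method.

\section{Notations and statements of main results}\label{sec:main}

\subsection{Main results}

Take $N=n$ and write $u_{ik}=\sqrt{t_i}\,v_{ik}$, where $t_i>0$ and the rows of $V=(v_{ik})$ are standardized. Put $T=\operatorname{diag}(t_1,\dots,t_p)$. Define $\xi_+\in(0,1/\max_it_i)$ and $E_+$ by
\begin{equation}\label{eq:edge}
\frac1n\sum_{i=1}^p\Big(\frac{t_i\xi_+}{1-t_i\xi_+}\Big)^2=1,
\qquad
E_+=\frac1{\xi_+}+\frac1n\sum_{i=1}^p\frac{t_i}{1-t_i\xi_+}.
\end{equation}

\begin{assumption}\label{ass}
\begin{itemize}
\item[(i)] (On dimensionality) $p/n\to c_0\in(0,\infty)$.
\item[(ii)] (On $T$) $\liminf_n\min_it_i>0$, $\limsup_n\max_it_i<\infty$ and $\limsup_n\xi_+\max_it_i<1$.
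\item[(iii)] (On $V$) There are constants $C_m$ such that, for all $i$ and all $m\ge1$,
\[
\sum_{k=1}^nv_{ik}=0,\qquad \frac1n\sum_{k=1}^nv_{ik}^2=1,\qquad \frac1n\sum_{k=1}^n|v_{ik}|^m\le C_m.
\]
\end{itemize}
\end{assumption}

The reference matrix is $Q=n^{-1}T^{1/2}\mathcal X\mathcal X^\top T^{1/2}$, where $\mathcal X$ is $p\times n$ with independent $N(0,1)$ entries.

\begin{theorem}\label{thm}
Suppose that Assumption \ref{ass} holds, and let $\varepsilon,\delta>0$ satisfy $4\varepsilon+\delta<1/3$. Then for all sufficiently large $n$ and all $s\in\mathbb R$,
\begin{align*}
&\P\big(n^{2/3}(\lambda_1(Q)-E_+)\le s-n^{-\varepsilon}\big)-n^{-\delta}\\
&\qquad\le\P\big(n^{2/3}(\lambda_1(S_n)-E_+)\le s\big)\\
&\qquad\le\P\big(n^{2/3}(\lambda_1(Q)-E_+)\le s+n^{-\varepsilon}\big)+n^{-\delta}.
\end{align*}
The threshold for $n$ depends on $V$ only through $C_1,\dots,C_{m_0}$, for some $m_0=m_0(\varepsilon,\delta)$.
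\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.3]{HWZZ}, which asserts the inequalities for some $\varepsilon,\delta>0$. That paper also assumes that the spectral distribution of $T$ converges, which we do not need. In its arXiv version, the displayed formulas for $\xi_+$ and $E_+$ have the ratio $p/n$ inverted. Formula \eqref{eq:edge} gives the intended quantities, as described in its Section 2.2, and agrees with \cite{BPZ,LS}.
\end{remark}

\subsection{Basic notions}

The $n\times n$ matrix $\cQ=n^{-1}\mathcal X^\top T\mathcal X$ has the same nonzero eigenvalues as $Q$. Let $m_{\cQ}(z)=n^{-1}\Tr(\cQ-z)^{-1}$. The deformed Marchenko--Pastur law $\varrho$ is the probability measure whose Stieltjes transform $\hat m:\mathbb C^+\to\mathbb C^+$ solves
\[
z=-\frac1{\hat m(z)}+\frac1n\sum_{i=1}^p\frac{t_i}{1+t_i\hat m(z)}.
\]
Its support has right endpoint $E_+$, and $\hat m(E_++\mathrm i0)=-\xi_+$; see \cite[Section 2.2]{LS}. By monotone convergence, $\int(E_+-\lambda)^{-1}\varrho(\mathrm d\lambda)=\xi_+$. Consequently
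\begin{equation}\label{eq:re}
-\Re\hat m(z)\le\xi_+\qquad\text{whenever }\Re z>E_+.
\end{equation}
Under (i) and (ii), both $\xi_+$ and $E_+$ are of order one.

The following is the only random matrix result used in the proof of Theorem \ref{thm}. It concerns the Gaussian matrix alone, at a single spectral parameter.

\begin{lemma}[{\cite[Theorems 3.1--3.3]{BPZ}; see \cite[Lemmas 3.2 and 3.3]{LS}}]\label{lem:cited}
Assume (i) and (ii), fix $\tau\in(0,1/3)$, and set
\[
\ell=n^{-2/3+\tau},\qquad E_*=E_++2\ell,\qquad z_*=E_*+\mathrm i\ell.
\]
Then $\Im\hat m(z_*)\le C\sqrt\ell$, and with probability $1-O(n^{-1})$,
\[
|\lambda_1(\cQ)-E_+|\le\ell,\qquad |m_{\cQ}(z_*)-\hat m(z_*)|\le\frac{n^\tau}{n\ell}=n^{-1/3}.
\]
\end{lemma}

\section{Applications}\label{sec:app}

Lee and Schnelli \cite[Theorem 2.4]{LS} proved, under (i) and (ii), that $n^{2/3}(\lambda_1(Q)-E_+)/\gamma_0$ converges in law to the type-1 TW distribution. Here $\gamma_0^3=\xi_+^{-3}+n^{-1}\sum_it_i^3(1-t_i\xi_+)^{-3}$ is of order one. Theorem \ref{thm} therefore gives the following, which includes example (I).

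\begin{corollary}
Under Assumption \ref{ass}, $n^{2/3}(\lambda_1(S_n)-E_+)/\gamma_0\Rightarrow TW_1$.
\end{corollary}

We also recover \cite[Theorem 2.6]{HWZZ}. For $n\le N$, let $P_n$ be the sample correlation matrix of $w_1,\dots,w_p$, defined arbitrarily if some $w_i$ is constant. It does not depend on $T$.

\begin{corollary}
Let $n\le N$ and assume (i). Suppose that $N^{-1}\sum_k|v_{ik}|^m\le C_m$ for all $i$ and $m$, and that each row of $V$ has variance at least $c>0$. Then the inequalities of Theorem \ref{thm} hold with $S_n$ replaced by $P_n$, with $Q=n^{-1}\mathcal X\mathcal X^\top$ and $E_+=(1+\sqrt{p/n})^2$.
\end{corollary}

\begin{proof}
Condition on the $p$ unordered sets of sampled indices. Then $P_n$ is the matrix $S_n$ whose populations are the standardized samples, with $T=I$. Condition (ii) holds because $\xi_+=(1+\sqrt{p/n})^{-1}$.

Choose $\delta'>\delta$ with $4\varepsilon+\delta'<1/3$, and let $m_0=m_0(\varepsilon,\delta')$. The expectation of a continuous convex function of a sample mean is no larger without replacement than with replacement \cite[Theorem 4]{Hoeffding}. So the sample means of $v_{ik}$, $v_{ik}^2$ and $|v_{ik}|^{m_0}$ have fourth central moments $O(n^{-2})$. By Markov's inequality and a union bound over $i$, with probability $1-O(n^{-1})$ every sample has variance at least $c/2$ and $m_0$-th absolute moment at most $C_{m_0}+1$. On this event, apply Theorem \ref{thm} conditionally with exponents $\varepsilon$ and $\delta'$.
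\end{proof}

\section{Technical proofs}\label{sec:proofs}

\subsection{Proof strategy}

To a matrix $M$ and a real number $E$ we attach a number $\cN_E(M)$, which is finite exactly when $\lambda_1(M)<E$. It increases when a row is added. If it is already large before a row is added, it stays large whichever row is used. If it is not large, it supplies every bound needed to show that a permuted row and a Gaussian row have almost the same effect. Hence $\cN_E$ has nearly the same law in the two models, up to a constant factor (Proposition \ref{prop}).

We use this comparison twice. At $E=E_*$ it shows that $\cN_{E_*}$ is small in the permuted model, because it is small in the Gaussian one. Once this is known, $\cN_E$ can be large near the edge only if $\lambda_1$ is above $E$ or very close to it. A second application, at $E$, then gives the theorem.

\subsection{Notations}

Let $\one\in\mathbb R^n$ be the vector of ones, $e_j$ the coordinate vectors, and $\Pi=I-n^{-1}\one\one^\top$. Let $\cA$ be the set of real symmetric $n\times n$ matrices $A$ with $A\one=0$. We write $\preceq$ for the positive semidefinite order, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Constants $c,C$ depend only on Assumption \ref{ass} and on fixed exponents, and $n$ is always large.

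Put $x_i=w_i/\sqrt{nt_i}$, a unit vector orthogonal to $\one$. Let $g_i\sim N(0,I/n)$ be the transposed rows of $\mathcal X/\sqrt n$, taken independent of the $x_i$, and put $y_i=\Pi g_i$. Define
\[
M_x=\sum_{i=1}^pt_ix_ix_i^\top,\qquad M_y=\sum_{i=1}^pt_iy_iy_i^\top=\Pi\cQ\Pi.
\]
Then $\lambda_1(M_x)=\lambda_1(S_n)$. For $M\in\cA$ with $M\succeq0$ and $E>\lambda_1(M)$, set $R=R_E(M)=\Pi(E-M)^{-1}\Pi$ and
\begin{equation}\label{eq:N}
\cN_E(M)=\max\Big\{\max_jR_{jj},\ \ \frac{\Tr R-n\xi_+}{n^{2/3}},\ \ \frac{\|R\|_F}{n^{2/3}}\Big\}.
\end{equation}
If $E\le\lambda_1(M)$, set $\cN_E(M)=\infty$. Each of the three quantities in \eqref{eq:N} increases with $R\succeq0$ in the order $\preceq$. Hence
\begin{equation}\label{eq:mono}
\cN_E(M)\ \text{is nondecreasing in $M$ and nonincreasing in $E$.}
\end{equation}

\subsection{Quadratic forms}

The distribution of the rows enters the comparison only through the next lemma.

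\begin{lemma}\label{lem:forms}
Let $x=x_i$ and $y=y_i$ for some $i$, and fix an integer $k\ge1$.
\begin{itemize}
\item[(a)] If $k$ is even, $A\in\cA$ and $u\in\{x,y\}$, then $\E\,(u^\top Au-n^{-1}\Tr A)^k\le C(\|A\|_F/n)^k$.
\item[(b)] If $A_1,\dots,A_k\in\cA$, $A_1\succeq0$, and the entries of $A_2,\dots,A_k$ are at most $K$ in absolute value, then
\[
\Big|\E\prod_{q=1}^kx^\top A_qx-\E\prod_{q=1}^ky^\top A_qy\Big|\le CK^{k-1}\,\frac{\Tr A_1}{n^2}.
\]
\end{itemize}
The constants depend only on $k$ and $C_1,\dots,C_{2k}$.
\end{lemma}

\begin{proof}
Write $x(j)$ for the coordinates of $x$, and put $\mu_r=n^{-1}\sum_jv_{ij}^r$. The moment $n^k\,\E\,x(j_1)\cdots x(j_{2k})$ depends only on the partition $\sigma$ of $\{1,\dots,2k\}$ that records which indices are equal. Call it $\nu_\sigma$. It is the average of $\prod_{\beta\in\sigma}v_{ih_\beta}^{|\beta|}$ over tuples $(h_\beta)$ of distinct indices. The average over all tuples is $\prod_\beta\mu_{|\beta|}$. Tuples with a repeated index form a fraction $O(1/n)$ of all tuples, and by (iii) they contribute $O(1/n)$ to the latter average. Therefore
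\[
\nu_\sigma=\prod_{\beta\in\sigma}\mu_{|\beta|}+O(1/n).
\]

Define $\kappa_\pi$ recursively by $\nu_\sigma=\sum_{\pi\le\sigma}\kappa_\pi$, where $\pi\le\sigma$ means that $\pi$ refines $\sigma$. Each $\kappa_\pi$ is a fixed linear combination of the $\nu_\sigma$ with $\sigma\le\pi$, so $\kappa_\pi=O(1)$. If $\pi$ has a singleton block, so do all its refinements, and $\mu_1=0$ gives $\kappa_\pi=O(1/n)$. Every proper refinement of a pairing has a singleton block, so $\mu_2=1$ gives $\kappa_\pi=1+O(1/n)$ for pairings.

For $A_1,\dots,A_k\in\cA$, let $D_\pi$ be the sum of $\prod_q(A_q)_{j_{2q-1}j_{2q}}$ over all $(j_1,\dots,j_{2k})$ that are constant on each block of $\pi$. Then
\begin{equation}\label{eq:expand}
\E\prod_qx^\top A_qx=n^{-k}\sum_\pi\kappa_\pi D_\pi,
\qquad
\E\prod_qy^\top A_qy=n^{-k}\sum_{\pi\text{ a pairing}}D_\pi.
\end{equation}
The second identity is Wick's formula, since $y^\top A_qy=g_i^\top A_qg_i$. If $\pi$ has a singleton block, then $D_\pi=0$ because $A_q\one=0$. We discard these partitions.

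(b) Let $|\pi|$ be the number of blocks. From $|(A_1)_{jh}|\le\frac12((A_1)_{jj}+(A_1)_{hh})$ we get
\[
|D_\pi|\le K^{k-1}n^{|\pi|-1}\Tr A_1.
\]
A pairing has $|\pi|=k$, and its two coefficients in \eqref{eq:expand} differ by $O(1/n)$. Every other remaining partition has $|\pi|\le k-1$ and $\kappa_\pi=O(1)$. This proves (b).

(a) For $u=y$, diagonalizing $A$ gives a weighted sum of independent centered $\chi^2_1$ variables, and the Marcinkiewicz--Zygmund inequality applies. For $u=x$, put $A^\circ=A-(n-1)^{-1}(\Tr A)\Pi\in\cA$. Then $\Tr A^\circ=0$ and $\|A^\circ\|_F\le\|A\|_F$. Since $x^\top\Pi x=1$,
\[
\big|x^\top Ax-n^{-1}\Tr A-x^\top A^\circ x\big|=\frac{|\Tr A|}{n(n-1)}\le\frac{\|A\|_F}n.
\]
So it suffices to show that $|D_\pi|\le\|A^\circ\|_F^k$ when every $A_q$ equals $A^\circ$.

If some block is $\{2q-1,2q\}$, then $D_\pi$ contains the factor $\Tr A^\circ=0$. Otherwise, each summation index occurs in at least two different factors. Sum over one index at a time, using
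\[
\sum_j\prod_{q\in I}|\phi_q(j)|\le\prod_{q\in I}\|\phi_q\|_2,\qquad |I|\ge2.
\]
Each step replaces the factors containing that index by their $\ell^2$ norms in that index, and every other index still occurs in at least two factors. At the end each factor has become the $\ell^2$ norm of $A^\circ$ or of its diagonal, and both are at most $\|A^\circ\|_F$.
\end{proof}

\subsection{Comparison of the two models}

\begin{proposition}\label{prop}
Fix $\tau\in(0,1)$, and let $(\sM,\sM')$ be either $(M_x,M_y)$ or $(M_y,M_x)$. For all $E\in\mathbb R$ and $1\le L\le n^{1/12}$,
\[
\P\big(\cN_E(\sM)\le L\big)\le\P\big(\cN_E(\sM')\le3L\big)+CL^4n^{-1/3+\tau}.
\]
\end{proposition}

\begin{proof}
Put $\omega=Ln^{-1/3}\le n^{-1/4}$.

\smallskip
\emph{Step 1: the test function.} For $\lambda_1(M)<E$, define $Y=Y(M)\in\mathbb R^{n+2}$ by
\[
Y_j=\frac{R_{jj}}L\quad(j\le n),\qquad
Y_{n+1}=\frac{\Tr R-n\xi_+}{n\omega},\qquad
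Y_{n+2}=\frac{\Tr R^2}{(n\omega)^2}.
\]
Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Set
\[
F(Y)=\chi\Big(\sum_{\alpha=1}^{n+2}n^{Y_\alpha-3}\Big).
\]
Let $\Phi(M)=F(Y(M))$ if $\lambda_1(M)<E$, and $\Phi(M)=0$ otherwise. Since $F=1$ when $\max_\alpha Y_\alpha\le1$ and $F=0$ when $\max_\alpha Y_\alpha\ge3$,
\begin{equation}\label{eq:sandwich}
\mathbb I_{\{\cN_E(M)\le L\}}\le\Phi(M)\le\mathbb I_{\{\cN_E(M)\le3L\}}.
\end{equation}
For a function $f$ of several variables, write $|\nabla^kf|_1=\sum_{\alpha_1,\dots,\alpha_k}|\partial_{\alpha_1}\cdots\partial_{\alpha_k}f|$. The sum $\Sigma$ inside $\chi$ satisfies $|\nabla^k\Sigma|_1=(\log n)^k\Sigma$, and the derivatives of $\chi$ vanish for $\Sigma\ge1$. Hence, on all of $\mathbb R^{n+2}$,
\begin{equation}\label{eq:Fder}
|\nabla^kF|_1\le C(\log n)^k,\qquad 1\le k\le4.
\end{equation}

We claim that for every $i$ and every deterministic $M\in\cA$ with $M\succeq0$,
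\begin{equation}\label{eq:swap}
\big|\E\,\Phi(M+t_ix_ix_i^\top)-\E\,\Phi(M+t_iy_iy_i^\top)\big|\le Cn^\tau\omega^4.
\end{equation}
Given this, take $M=\sum_{h<i}t_hy_hy_h^\top+\sum_{h>i}t_hx_hx_h^\top$, which is independent of $(x_i,y_i)$, and sum over $i$. We obtain $|\E\Phi(M_x)-\E\Phi(M_y)|\le Cpn^\tau\omega^4\le CL^4n^{-1/3+\tau}$. With \eqref{eq:sandwich}, this proves the proposition.

\smallskip
\emph{Step 2: the cutoff supplies the bounds.} If $\cN_E(M)>3L$, both terms in \eqref{eq:swap} vanish, by \eqref{eq:mono} and \eqref{eq:sandwich}. So assume $\cN_E(M)\le3L$. With $\bar R=n^{-1}\Tr R$, this means
\begin{equation}\label{eq:Rbounds}
\max_jR_{jj}\le3L,\qquad 0\le\bar R\le\xi_++3\omega,\qquad \|R\|\le\|R\|_F\le3n\omega.
\end{equation}
Define positive semidefinite matrices in $\cA$ by
\[
B_j=\frac{Re_je_j^\top R}L\quad(j\le n),\qquad B_{n+1}=\frac{R^2}{n\omega},\qquad B_{n+2}=\frac{R^3}{(n\omega)^2}.
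\]
We have $Re_je_j^\top R\preceq R_{jj}R$ by the Cauchy--Schwarz inequality, and $(R^2)_{jj}\le\|R\|R_{jj}$. So \eqref{eq:Rbounds} gives, for every $\alpha$,
\begin{equation}\label{eq:Bbounds}
0\preceq B_\alpha\preceq9R,\qquad \|B_\alpha\|_F\le\Tr B_\alpha\le27n\omega.
\end{equation}
In particular, all entries of $R$ and of the $B_\alpha$ are at most $27L$ in absolute value.

\smallskip
\emph{Step 3: a deterministic expansion.} Write $t=t_i$. For $u\perp\one$, put
\[
a=u^\top Ru-\bar R,\qquad b_\alpha=u^\top B_\alpha u,\qquad \rho=\max\{|a|,b_1,\dots,b_{n+2}\}.
\]
By (ii) and \eqref{eq:Rbounds}, there are constants $c>0$ and $\rho_0\in(0,1]$ such that $1-t\bar R-ta\ge c$ whenever $|a|\le\rho_0$.

Suppose that $\rho\le\rho_0$. Then $tu^\top(E-M)^{-1}u=t\bar R+ta<1$, so $\lambda_1(M+tuu^\top)<E$. The Sherman--Morrison formula gives
\[
R_E(M+tuu^\top)=R+\theta Ruu^\top R,\qquad \theta=\frac t{1-t\bar R-ta}.
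\]
Therefore $Y(M+tuu^\top)=Y(M)+\Delta(a,b)$, where
\[
\Delta_\alpha=\theta b_\alpha\quad(\alpha\le n+1),\qquad \Delta_{n+2}=2\theta b_{n+2}+\theta^2b_{n+1}^2.
\]
Now regard $(a,b)$ as free variables in the cube $[-\rho_0,\rho_0]^{n+3}$. Each $\Delta_\alpha$ depends on at most three of them, and $|\nabla^k\Delta_\alpha|_1\le C$ for $1\le k\le4$. By \eqref{eq:Fder} and the chain rule, the function $f(a,b)=F(Y(M)+\Delta(a,b))$ satisfies $|\nabla^kf|_1\le C(\log n)^k$ on the cube for $1\le k\le4$.

Let $J$ be the third-order Taylor polynomial of $f-f(0,0)$ at the origin. The absolute values of its coefficients sum to at most $C(\log n)^3$. Since $f(a,0)$ does not depend on $a$, \emph{every monomial of $J$ contains some $b_\alpha$}. Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\big|\Phi(M+tuu^\top)-\Phi(M)-J(a,b)\big|\le C(\log n)^4\rho^4.
\end{equation}
This bound also holds when $\rho>\rho_0$, because $0\le\Phi\le1$ and $|J|\le C(\log n)^3(\rho+\rho^3)$. Thus it holds for all $u\perp\one$.

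\smallskip
\emph{Step 4: expectations.} Let $u$ be $x_i$ or $y_i$, and fix an even $k\ge8/\tau$. By Lemma \ref{lem:forms}(a), \eqref{eq:Rbounds} and \eqref{eq:Bbounds}, we have $\E a^k\le C\omega^k$ and $\E b_\alpha^k\le C\omega^k$. Hence
\[
\E\rho^4\le(\E\rho^k)^{4/k}\le C(n\omega^k)^{4/k}\le Cn^{\tau/2}\omega^4.
\]
So the right side of \eqref{eq:taylor} has expectation at most $Cn^\tau\omega^4$.

It remains to compare the two values of $\E J(a,b)$. In each monomial substitute $a=u^\top Ru-\bar R$ and expand. Since $\bar R=O(1)$, we get a bounded linear combination of products of at most three quadratic forms in $u$, at least one of which is some $u^\top B_\alpha u$. Apply Lemma \ref{lem:forms}(b) with $A_1=B_\alpha$ and $K=27L$. The two expectations of the monomial differ by at most
\[
CL^2\,\frac{n\omega}{n^2}=CL^3n^{-4/3}\le C\omega^4.
\]
Summing over the monomials costs a factor $C(\log n)^3$. This proves \eqref{eq:swap}.
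\end{proof}

\subsection{The Gaussian matrix}

\begin{lemma}\label{lem:gauss}
Let $\tau$, $\ell$ and $E_*$ be as in Lemma \ref{lem:cited}. With probability $1-O(n^{-1})$,
\[
\cN_{E_*}(M_y)\le n^\tau,\qquad
0\le\lambda_1(\cQ)-\lambda_1(M_y)\le n^{-1+\tau},\qquad
\lambda_1(M_y)>E_+-2\ell.
\]
\end{lemma}

\begin{proof}
The law of $\cQ$ is invariant under orthogonal conjugation. We may therefore take its eigenvectors $o_1,\dots,o_n$, ordered by decreasing eigenvalue, to be the columns of a Haar orthogonal matrix. Each is uniform on the sphere. So with probability $1-O(n^{-1})$, all the numbers $(e_j^\top o_h)^2$, as well as $\gamma^2:=(\one^\top o_1)^2/n$, are at most $n^{-1+\tau/2}$. We work on this event and on the event of Lemma \ref{lem:cited}.

Since $M_y=\Pi\cQ\Pi$ and $\Pi o_1=o_1-\gamma\one/\sqrt n$, with the appropriate sign of $\gamma$,
\[
\lambda_1(\cQ)\ge\lambda_1(M_y)\ge(\Pi o_1)^\top\cQ\,\Pi o_1\ge(1-2\gamma^2)\lambda_1(\cQ).
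\]
This gives the second and third claims.

Put $G=(E_*-\cQ)^{-1}$. For each eigenvalue $\lambda$ of $\cQ$, the distance $r=E_*-\lambda$ is at least $\ell$. Hence $r^{-2}\le2/(r^2+\ell^2)$ and $r^{-1}\le(r+\ell)/(r^2+\ell^2)$. Summing over the eigenvalues, and using Lemma \ref{lem:cited} and \eqref{eq:re}, we get
\begin{align*}
\Tr G^2&\le2n\ell^{-1}\Im m_{\cQ}(z_*)\le Cn^{4/3},\\
\Tr G&\le n\big(\Im m_{\cQ}(z_*)-\Re m_{\cQ}(z_*)\big)\le n\xi_++Cn^{2/3+\tau/2}.
\end{align*}
Also $G_{jj}\le n^{-1+\tau/2}\Tr G\le Cn^{\tau/2}$. Finally, for every $w\in\mathbb R^n$,
\[
w^\top R_{E_*}(M_y)\,w=\max_{u\perp\one}\big\{2w^\top u-u^\top(E_*-\cQ)u\big\}\le w^\top Gw.
\]
Thus $R_{E_*}(M_y)\preceq G$, and the three bounds on $G$ give the first claim.
\end{proof}

\subsection{Edge universality for \texorpdfstring{$S_n$}{Sn}}

\begin{proof}[Proof of Theorem \ref{thm}]
Choose $\tau>0$ with $4\varepsilon+21\tau+\delta<1/3$, and set
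\[
d=\tfrac12n^{-2/3-\varepsilon},\qquad E_0=E_+-2\ell,\qquad r_n=n^{-1/3+4\varepsilon+21\tau}=o(n^{-\delta}).
\]
Lemma \ref{lem:gauss} and Proposition \ref{prop}, with $E=E_*$ and $L=n^\tau$, give
\begin{equation}\label{eq:regular}
\P\big(\cN_{E_*}(\sM)>3n^\tau\big)\le Cr_n\qquad\text{for both }\sM=M_x\text{ and }\sM=M_y.
\end{equation}

Next we move from $E_*$ to any $E\ge E_0$. We claim that, deterministically,
\begin{equation}\label{eq:move}
\cN_{E_*}(M)\le3n^\tau\ \text{ and }\ \lambda_1(M)\le E-d
\quad\Longrightarrow\quad
\cN_E(M)\le n^{\varepsilon+5\tau}.
\end{equation}
For $E\ge E_*$ this follows from \eqref{eq:mono}. Otherwise $0<E_*-E\le4\ell$. Comparing eigenvalues gives
\[
R_E\preceq(1+4\ell/d)R_{E_*}\preceq9n^{\varepsilon+\tau}R_{E_*},
\]
which bounds the first and third quantities in \eqref{eq:N} by $27n^{\varepsilon+2\tau}$. For the second quantity, the resolvent identity gives
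\[
\Tr R_E-\Tr R_{E_*}=(E_*-E)\Tr(R_ER_{E_*})\le36\,\ell\,n^{\varepsilon+\tau}\|R_{E_*}\|_F^2\le Cn^{2/3+\varepsilon+4\tau}.
\]
This proves \eqref{eq:move}.

Now apply Proposition \ref{prop} at $E$, with $L=n^{\varepsilon+5\tau}\le n^{1/12}$. By \eqref{eq:regular} and \eqref{eq:move}, for either order of the two models and every $E\ge E_0$,
\begin{equation}\label{eq:levy}
\P\big(\lambda_1(\sM)\le E-d\big)\le\P\big(\cN_E(\sM)\le L\big)+Cr_n\le\P\big(\lambda_1(\sM')<E\big)+Cr_n.
\end{equation}
The last step uses that $\cN_E(\sM')<\infty$ forces $\lambda_1(\sM')<E$.

The inequality between the two ends of \eqref{eq:levy} also holds for $E<E_0$, because its left side is then $O(r_n)$. For $\sM=M_y$ this is the third claim of Lemma \ref{lem:gauss}. For $\sM=M_x$ it follows from that claim and \eqref{eq:levy} at $E_0$.

Finally, $\lambda_1(M_x)=\lambda_1(S_n)$. By Lemma \ref{lem:gauss}, $0\le\lambda_1(Q)-\lambda_1(M_y)\le d$ with probability $1-O(n^{-1})$. Using \eqref{eq:levy} in both orders, we obtain for every real $E$
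\[
\P\big(\lambda_1(Q)\le E-2d\big)-Cr_n\le\P\big(\lambda_1(S_n)\le E\big)\le\P\big(\lambda_1(Q)\le E+2d\big)+Cr_n.
\]
Taking $E=E_++sn^{-2/3}$ gives the stated inequalities. The moment bounds in (iii) were used only through Lemma \ref{lem:forms}, with $k$ bounded in terms of $\tau$. This gives the last assertion of the theorem.
\end{proof}

\section{Conclusion and discussion}\label{sec:conclusion}

The proof handles the dependence within rows by Lemma \ref{lem:forms} and Proposition \ref{prop}, which use only elementary tools. The Gaussian estimate of Lemma \ref{lem:cited} is quoted rather than reproved, and it involves no permutations. The bounds that the permuted model must satisfy, namely \eqref{eq:regular}, come out of the comparison instead of being needed for it.

The method gives less spectral information than a local law. A barrier above the spectrum locates only the top eigenvalue. We therefore do not recover the rigidity estimates of \cite{HWZZ}, or the extension to the joint law of several eigenvalues noted in its Remark 2.7. We also do not claim that the range $4\varepsilon+\delta<1/3$ is optimal.

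\begin{thebibliography}{99}\small

\bibitem{Bao} Bao, Z. (2019). Tracy--Widom limit for Spearman's rho. Preprint.

\bibitem{BPZ} Bao, Z., Pan, G. and Zhou, W. (2015). Universality for the largest eigenvalue of sample covariance matrices with general population. \emph{Ann. Statist.} \textbf{43} 382--421.

\bibitem{BX} Bao, Z. and Xu, X. (2022). Extreme eigenvalues of log-concave ensemble. arXiv:2212.11634.

\bibitem{BSS} Batson, J., Spielman, D. A. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} \textbf{41} 1704--1721.

\bibitem{BE} Buja, A. and Eyuboglu, N. (1992). Remarks on parallel analysis. \emph{Multivariate Behav. Res.} \textbf{27} 509--540.

\bibitem{CT} Chafa\"i, D. and Tikhomirov, K. (2018). On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence. \emph{Probab. Theory Related Fields} \textbf{170} 847--889.

\bibitem{Chatterjee} Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.

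\bibitem{CL} Chen, G. and Lyu, X. (2026). Tracy--Widom law for sample covariance matrices under quadratic form concentration. arXiv:2610.41416.

\bibitem{FMPW} Fan, Z., Ma, R., Paquette, E. and Wang, Z. (2026). Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.

\bibitem{Hoeffding} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

\bibitem{HWZZ} Hu, J., Wang, S., Zhang, Y. and Zhou, W. (2023). Sampling without replacement from a high-dimensional finite population. arXiv:2301.11718.

\bibitem{Johansson} Johansson, K. (2000). Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} \textbf{209} 437--476.

\bibitem{Johnstone} Johnstone, I. M. (2001). On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.} \textbf{29} 295--327.

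\bibitem{KY} Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} \textbf{169} 257--352.

\bibitem{LS} Lee, J. O. and Schnelli, K. (2016). Tracy--Widom distribution for the largest eigenvalue of real sample covariance matrices with general population. \emph{Ann. Appl. Probab.} \textbf{26} 3786--3839. Numbering as in arXiv:1409.4979.

\bibitem{MM} Ma, R. and Misiakiewicz, T. (2026). The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.

\bibitem{PY12} Pillai, N. S. and Yin, J. (2012). Edge universality of correlation matrices. \emph{Ann. Statist.} \textbf{40} 1737--1763.

\bibitem{PY14} Pillai, N. S. and Yin, J. (2014). Universality of covariance matrices. \emph{Ann. Appl. Probab.} \textbf{24} 935--1001.

\bibitem{SV} Srivastava, N. and Vershynin, R. (2013). Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.} \textbf{41} 3081--3111.

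\bibitem{TV} Tao, T. and Vu, V. (2011). Random matrices: universality of local eigenvalue statistics. \emph{Acta Math.} \textbf{206} 127--204.

\end{thebibliography}

\end{document}
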